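\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,mathpartir,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Sh}{\textsf{ShCP}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\que}{\text{?`}}
\newcommand{\exc}{\text{!`}}
\newcommand{\sel}{\mathbin{\triangleleft}}
\newcommand{\br}{\mathbin{\triangleright}}
\newcommand{\new}[1]{\mathsf{new}\,#1\,}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\nil}{\mathbf{0}}

\title{One Contraction Rule Captures All Deadlock-Free Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Process calculi based on Classical Linear Logic are free of deadlock but express little concurrency, and they have been extended one feature at a time. We show that a single rule suffices: contraction on the type of clients that make request-reply calls to a stateful server. When added to linear logic with Mix, recursion and internal choice, this rule preserves deadlock freedom and the termination of valid circular proofs. Conversely, take any computable asynchronous process, however it is programmed. If no proof without the new rule can deadlock with it, then it is observationally equivalent to a well-typed process. Up to equivalence, our calculus is therefore the largest deadlock-free extension of the logic. The result covers higher-order and recursive session types, including those with arbitrarily many clients. For servers with a computable bound on their response time, the typed process can be chosen in the terminating fragment.
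\end{abstract}

\section{Introduction}

In the propositions-as-sessions correspondence \cite{CP10,Wad14}, formulas of linear logic are protocols, proofs are processes, and well-typed processes never deadlock. This guarantee comes from excluding most concurrent programs. Later work has readmitted some of them: races among a fixed number of clients \cite{KMW20}, stateful servers \cite{QKB21}, shared cells and locks \cite{BTP19,RC21,JB23}, and cyclic networks \cite{DG18}.

Each proposal has its own rules, and its own list of harmless programs that it cannot express. It is natural to ask whether this sequence of extensions has an end. We prove that for asynchronous communication it does, and that one rule reaches it.

\subsection{The problem}

Qian, Kavvos and Birkedal \cite{QKB21} identify the main obstacle. A server with state makes its sessions depend on one another, which linear logic expresses by $\parr$. Clients that talk to each other also require $\parr$, as does a client whose second request depends on its first reply. But a $\parr$ can only be cut against a $\otimes$, and identifying the two connectives introduces deadlock \cite{ALM16}. One side must apparently give way. The exponentials allow dependent clients and make the server stateless. The coexponentials of Client-Server Linear Logic (CSLL) \cite{QKB21} allow a stateful server and make the clients independent.

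Many programs have both features and never deadlock. We want to account for all such programs at once. Fix a session type $A$, and consider an arbitrary process that follows this protocol. Internally it may use threads, locks, time-outs or a cyclic network. A deadlock-free extension of linear logic can accept it only if it never deadlocks with a proof of $A^\perp$. This necessary condition raises three questions.
\begin{enumerate}[label=(\roman*)]
\item Can two processes that satisfy the condition deadlock with each other? If they can, there is no largest extension.
\item Do finitely many rules suffice to express every process that satisfies it?
\item Are these rules compatible with termination?
\end{enumerate}
The answers are no, yes and yes. Let $\C$ be the type of a client that repeatedly sends a number and receives a number, until it chooses to stop. The rule we need is
\begin{mathpar}
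\inferrule*[right=Share]{\vdash \Gamma,\C,\C}{\vdash \Gamma,\C}
\end{mathpar}
Operationally it is an arbiter, which passes the calls of two clients to one server, one call at a time. The clients may depend on each other. The server may have state, and may block on other channels while it handles a call. Our main result (Theorem~\ref{thm:main}) is the following.

\begin{quote}
\emph{A computable asynchronous process of type $A$ never deadlocks with a \textsc{Share}-free proof of $A^\perp$ if and only if it is observationally equivalent to a proof of $A$ that may use \textsc{Share}.}
\end{quote}

Here proofs may use Mix, recursion, first-order data and internal choice, and types are closed. The equivalence preserves everything the partner process does, as well as success, deadlock and divergence. In particular, we cannot hide a deadlock by busy waiting. Thus \textsc{Share} does for deadlock-free sessions what the parallel constants do for PCF \cite{Plo77}, and what consensus does for wait-free objects \cite{Her91}.

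\subsection{Roadmap}

In \S\ref{sec:agents} we define untyped processes, which we call agents, and a condition that says when an agent is entitled to wait. In \S\ref{sec:processes} we introduce the calculus \Sh\ of \emph{Shared Classical Processes}, together with its deadlock freedom and termination theorems. In \S\ref{sec:example} we program a shared lazy future, which cannot be written without \textsc{Share} even with the help of compare-and-set. In \S\ref{sec:universal} we translate arbitrary agents into \Sh\ and state the universality theorems. We discuss related work in \S\ref{sec:related} and the limits of our results in \S\ref{sec:conclusion}. The appendices contain the proofs.

\section{Types, agents, and waiting}\label{sec:agents}

\subsection{Types as trees of cells}

We use the formulas of linear logic with least and greatest fixed points \cite{Bae12,LM16}:
\[
A,B ::= \End \mid A\otimes B \mid A\parr B \mid \oplus_{i\in I}A_i \mid \with_{i\in I}A_i \mid X \mid \mu X.A \mid \nu X.A .
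\]
A family $(A_i)_{i\in I}$ is given by a nonempty list $A_0,\dots,A_k$. Either $I=\{0,\dots,k\}$, or $I=\mathbb N$ and $A_i=A_k$ for all $i\ge k$. The second form transmits numbers. A \emph{type} is a closed formula in which every variable is separated from its binder by a $\oplus$ or a $\with$. Duality $(-)^\perp$ exchanges $\otimes$ with $\parr$, $\oplus$ with $\with$, and $\mu$ with $\nu$. It fixes variables and $\End$, which stands for both multiplicative units. The coexponentials of \cite{QKB21} and the strong exponentials of \cite{Bae12} are the types
\[
\que A=\mu X.\,\End\oplus(A\otimes X),\qquad ?A=\mu X.\,\End\oplus A\oplus(X\parr X)
\]
and their duals.

Write $A^\circ$ for the result of unfolding leading fixed points of $A$ until none is left. Every type determines a tree, whose nodes are sequences of numbers. The root has type $A$. If $u$ has type $B$, then its children $ui$ have the immediate components $B_i$ of $B^\circ$ as their types. Only finitely many types occur in the tree. Along an infinite path, one of the fixed point formulas that are unfolded infinitely often is a subformula of all the others. According to its binder we speak of a \emph{$\mu$-path} or a \emph{$\nu$-path} \cite{BDS16}. The types $A$ and $A^\perp$ are two \emph{sides} of the same tree, and a $\mu$-path for one side is a $\nu$-path for the other.

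A $\oplus$-node is an \emph{output cell}, and a $\with$-node is an \emph{input cell}. A \emph{move} $(u,i)$ fills the cell $u$ with a label $i\in I$. Let $p$ be a set of moves with at most one move per cell. It \emph{reaches} a node $u$ if $(w,j)\in p$ whenever $w$ is a cell and $wj$ is a prefix of $u$. It is a \emph{position} if it reaches every cell that it fills. The nodes reached by a position form a tree with at most binary branching, which is finite exactly when the position is. A position is \emph{complete} if it is finite and reaches no empty cell.

A message is thus a write to a write-once cell, as in other asynchronous readings of session types \cite{DCPT12,PP22}. The multiplicatives involve no message: a channel of type $A\otimes B$ or $A\parr B$ is a pair of channels. This agrees with CSLL, where the corresponding prefixes do not block. A blocking channel transmission is described by putting a unary $\oplus$ or $\with$ in front of the multiplicative.

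\subsection{Agents}

\begin{definition}
An \emph{agent} on $A$ is a transition system with an initial state and a set of final states. Each transition is silent or is labelled by a move. An \emph{execution} is a sequence of transitions from the initial state. The moves of a finite execution must occur at distinct cells and form a position, called its \emph{view}. Final states have no transitions, and are reached only with complete views.
\end{definition}

A move at an output cell is a \emph{write}, and a move at an input cell is a \emph{read}. A \emph{store} for a finite execution is a finite position consisting of its view and possibly some further input moves. These are messages that have been sent but not yet read. A transition is \emph{enabled} at a store $p$ unless it reads a move outside $p$. A state is \emph{stuck} at $p$ if none of its transitions is enabled.

Nothing else is assumed. An agent may wait for any of several inputs, or let a silent transition compete with a read, as a time-out does. Its state may be the configuration of a whole concurrent program. Agents on an \emph{environment} $\Gamma=x_1:A_1,\dots,x_n:A_n$ are defined in the same way, using $n$ disjoint trees.

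Let $\sigma$ be an agent on $\Gamma,x:A$ and $\tau$ an agent on $\Delta,y:A^\perp$. Their \emph{cut} is the agent on $\Gamma,\Delta$ that interleaves their transitions and records the moves written on $A$. A move on $A$ can be read only after it has been written, and all moves on $A$ become silent. A state is final if both components are final.

When $\Gamma$ and $\Delta$ are empty we write $\sigma\|\tau$ for the cut, and call its executions \emph{runs}. A run is \emph{maximal} if it is infinite or cannot be extended. We make no fairness assumption. The \emph{outcome} of a maximal run is \emph{divergence} if it is infinite, \emph{success} if it ends in a final state, and \emph{deadlock} otherwise.

\subsection{Who is entitled to wait}

Let $p$ be a finite position. We assign a \emph{verdict} $v_p(u)\in\{-,0,+\}$ to each reached node, starting from the leaves. An $\End$ node gets $0$, an empty input cell gets $+$, and an empty output cell gets $-$. A cell $u$ filled with $i$ gets the verdict of $ui$. For the multiplicatives we use the tables
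\[
\begin{array}{c|ccc}\otimes&-&0&+\\\hline -&-&-&-\\0&-&0&+\\+&-&+&+\end{array}
\qquad\qquad
\begin{array}{c|ccc}\parr&-&0&+\\\hline -&-&-&+\\0&-&0&+\\+&+&+&+\end{array}
\]
These are Soboci\'nski's tables \cite{Sob52}, and they are used as payoffs in concurrent game semantics \cite{CP21}. We write $v(p)$ for the verdict at the root. For an environment we combine the roots with $\parr$, and the empty environment gets $0$.

The verdict $+$ means that we are entitled to wait, and $-$ means that we owe a message. By induction on the reached tree, $v(p)=0$ exactly when $p$ is complete, and passing from $A$ to $A^\perp$ negates every verdict.

\begin{definition}
An agent is \emph{safe} if $v(p)=+$ whenever a finite execution ends in a non-final state that is stuck at a store $p$ for that execution.
\end{definition}

\begin{lemma}\label{lem:cut}
The cut of two safe agents is safe. In particular, if $\sigma$ is safe on $A$ and $\tau$ is safe on $A^\perp$, then $\sigma\|\tau$ never deadlocks.
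\end{lemma}

\begin{definition}
The \emph{observation} of a maximal run of $\sigma\|\tau$ consists of its outcome and the entire execution of $\tau$ that it contains. Two agents on $A$ are \emph{equivalent}, written $\sigma\approx\sigma'$, if $\sigma\|\tau$ and $\sigma'\|\tau$ have the same observations for every safe agent $\tau$ on $A^\perp$.
\end{definition}

Equivalent agents therefore pass the same may-tests and the same must-tests by safe agents.

\section{Processes}\label{sec:processes}

\subsection{The type of clients}

We define
\[
\C=\mu X.\oplus_{q\in\mathbb N}C_q,\qquad\text{where } C_0=\End\text{ and } C_q=\with_{r\in\mathbb N}X\text{ for }q\ge1 .
\]
A client either \emph{releases} the channel by sending $0$, or sends a \emph{request} $q\ge1$ and receives a \emph{reply} $r$. A process of type $\C^\perp$ is a server, and it may carry any state and any other channels from one request to the next. \textsc{Share} amounts to the single axiom $\C\parr\C\multimap\C$. It does not copy the server, and it does not identify $\parr$ with $\otimes$.

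\subsection{Introducing \Sh}

We fix a class $\mathcal F$ of total functions on $\mathbb N$ that contains the primitive recursive functions and is closed under composition and primitive recursion. \emph{Expressions} $e$ are built from data variables and functions in $\mathcal F$. Finite objects are coded by numbers in the usual way.

\begin{figure}
\begin{mathpar}
\inferrule*[right=Mix0]{ }{\nil\vdash\cdot}
\and
\inferrule*[right=Mix]{P\vdash\Gamma\\Q\vdash\Delta}{P\mid Q\vdash\Gamma,\Delta}
\and
\inferrule*[right=Cut]{P\vdash\Gamma,x:A\\Q\vdash\Delta,y:A^\perp}{\new{xy}(P\mid Q)\vdash\Gamma,\Delta}
\and
\inferrule*[right=End]{P\vdash\Gamma}{x().P\vdash\Gamma,x:\End}
\and
\inferrule*[right=$\otimes$]{P\vdash\Gamma,y:A\\Q\vdash\Delta,z:B}{x[y,z].(P\mid Q)\vdash\Gamma,\Delta,x:A\otimes B}
\and
\inferrule*[right=$\parr$]{P\vdash\Gamma,y:A,z:B}{x(y,z).P\vdash\Gamma,x:A\parr B}
\and
\inferrule*[right=$\oplus$]{P\vdash\Gamma,x:A_j}{x\sel e.P\vdash\Gamma,x:\oplus_{i\in I}A_i}
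\and
\inferrule*[right=$\with$]{P_j\vdash\Gamma,x:A_j\quad(0\le j\le k)}{x\br n\{P_0,\dots,P_k\}\vdash\Gamma,x:\with_{i\in I}A_i}
\and
\inferrule*[right=If]{P\vdash\Gamma\\Q\vdash\Gamma}{\kw{if}\ e\ \kw{then}\ P\ \kw{else}\ Q\vdash\Gamma}
\and
\inferrule*[right=Call]{K(\vec n;\vec y:\vec A)\text{ is defined}}{K(\vec e;\vec x)\vdash\vec x:\vec A}
\and
\inferrule*[right=Pick]{P\vdash\Gamma}{\kw{pick}\ n\le e.P\vdash\Gamma}
\and
\inferrule*[right=Share]{P\vdash\Gamma,y:\C,z:\C}{x\{y,z\}.P\vdash\Gamma,x:\C}
\end{mathpar}
\caption{The rules of \Sh. Additive families are given by lists $A_0,\dots,A_k$. In the rule for $\oplus$, either $e$ is the numeral $j\le k$, or $I=\mathbb N$, $j=k$ and $e$ has the form $k+e'$. The rule for a connective also applies to a channel of type $B$ if $B^\circ$ has the displayed form.}
\label{fig:rules}
\end{figure}

Processes and their typing rules appear in Figure~\ref{fig:rules}. A process comes with finitely many mutually recursive definitions $K(\vec n;\vec y:\vec A)=P$, each of which must satisfy $P\vdash\vec y:\vec A$. The processes in our theorems have no free data variables. A process is \emph{pure} if neither it nor its definitions use \textsc{Share} or \textsc{Pick}. Pure processes are circular proofs of linear logic with Mix and first-order data. Forwarders are definable by expanding the identity. \textsc{Pick} is finite internal choice, whose binary form is already definable in CSLL.

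Every type $A$ has a pure \emph{default} process $\Omega_A$, with one definition for each type in its tree. It discards $\End$, and at a multiplicative it runs the defaults of the two components in parallel. It sends $0$ at each output cell and accepts any label at each input cell. We write $\Omega_\Gamma$ for the parallel composition of the defaults for $\Gamma$.

\subsection{Two design decisions}

\paragraph{Mix.} CSLL avoids the Mix rules. We accept them, because Mix preserves safety, and a calculus that expresses all safe behaviour must express it too.

\paragraph{Recursion.} Deadlock freedom will hold for arbitrary recursive definitions. For termination we use the usual criterion on circular proofs \cite{BDS16}, as Padovani does for coexponentials \cite{Pad22}. Unfold every \textsc{Call}, obtaining a possibly infinite derivation. A \emph{trace} follows a channel upwards along a suffix of a branch. When the channel is principal in a rule for $\otimes$, $\parr$, $\oplus$ or $\with$, the trace continues with one of its components. When it is principal in \textsc{End} or \textsc{Share}, the trace stops. A trace that is principal infinitely often describes an infinite path in the tree of a type. A process is \emph{valid} if every infinite branch of its derivation has a trace that describes a $\nu$-path.

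\subsection{Operational Semantics and Metatheory}

A process $P\vdash\Gamma$ denotes an agent on $\Gamma$, which we also write $P$. Its states consist of a finite multiset of \emph{threads}, together with the moves written so far on internal trees. A thread is either an arbiter, described below, or a process whose data variables have been replaced by numbers and whose channels have been replaced by nodes. We say that it \emph{holds} these nodes. Initially there is one thread $P$, holding the roots of $\Gamma$. A state is final if no thread is left. Each step replaces one thread by its \emph{children}, as follows. We suppose that $x$ stands for the node $u$.
\begin{itemize}
\item $\nil$ has no children, and $P\mid Q$ has children $P$ and $Q$.
\item $\new{xy}(P\mid Q)$ allocates a fresh tree. Its children $P$ and $Q$ hold the root from opposite sides.
\item $x[y,z].(P\mid Q)$ has children $P$ and $Q$, and $x(y,z).P$ has child $P$. In both cases $y$ and $z$ become $u0$ and $u1$. The thread $x().P$ drops $u$.
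\item $x\sel e.P$ writes $(u,i)$, where $i$ is the value of $e$. The thread $x\br n\{P_0,\dots,P_k\}$ reads a move $(u,i)$ and continues as $P_{\min(i,k)}$ with $n=i$. In both cases $x$ becomes $ui$.
\item Conditionals and calls behave as usual, and $\kw{pick}\ n\le e.P$ chooses any $n\le e$.
\item $x\{y,z\}.P$ allocates a fresh tree of type $\C\parr\C$. One child is $P$, in which $y$ and $z$ become the two components. The other child is an \emph{arbiter}. It holds these two \emph{clients} from the opposite side, and it holds $u$ as its \emph{upstream} channel.
\end{itemize}
An arbiter repeats the following cycle, with one step for each read or write. If it has no clients left, it releases the upstream channel and stops. Otherwise it reads the next message of either client, whichever is available. If the message is $0$, it drops that client. If it is a request, the arbiter writes it upstream, reads the reply, and writes the reply to the same client.

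Reads and writes on the trees of $\Gamma$ are labelled by their moves, and all other steps are silent. A move on an internal tree can be read only after it has been written.

Since the rules are linear, every step preserves the following \emph{ownership} property. If an empty cell is reached, then on each side of its tree that belongs to the process, exactly one thread holds the cell or an ancestor of it. Only this thread and its descendants can ever act on the cell from that side. Hence a thread whose descendants have all stopped has completed every subtree that it held. In particular, $P$ is indeed an agent.

\begin{theorem}[Safety]\label{thm:safety}
Every process $P\vdash\Gamma$ is safe. Hence it cannot deadlock with any safe agent, typed or not.
\end{theorem}

\begin{theorem}[Termination]\label{thm:termination}
A valid process $P\vdash\cdot$ has no infinite execution. Hence, if $P\vdash x:A$ and $Q\vdash y:A^\perp$ are valid, then every maximal run of $P\|Q$ is successful.
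\end{theorem}

\section{An example: a shared lazy future}\label{sec:example}

We use the abbreviations
\[
r\leftarrow c(e);P\;=\;c\sel(1+e).\,c\br r\{P\},\qquad \kw{release}\ c;P\;=\;c\sel0.\,c().P,
\]
and we omit unused data variables. Let $L=\with\{\End\oplus\End\}$ be the protocol that waits for a demand and then sends a bit. A \emph{shared lazy future} offers two ports of type $L$, and uses a back end of type $L^\perp$. The first demand on either port makes it ask the back end for a bit. It then gives this bit to each port that demands it. We want the type $(L\otimes L)\parr L^\perp$, so that the users of the two ports may depend on each other. Define
\begin{align*}
\kw{Port}(y,c)&=y\br\{\,r\leftarrow c(0);\ \kw{release}\ c;\ \kw{if}\ r=0\ \kw{then}\ y\sel0.y().\nil\ \kw{else}\ y\sel1.y().\nil\,\}\\
\kw{Cold}(d,b)&=d\br\{\,d().\Omega_{b:L^\perp},\ \ b\sel0.\,b\br n\{R,R\}\,\},\qquad R=b().\,d\sel n.\,\kw{Hot}(n;d)\\
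\kw{Hot}(n;d)&=d\br\{\,d().\nil,\ \ d\sel n.\,\kw{Hot}(n;d)\,\}\\
\kw{Fut}&=z(x,b).\,\new{cd}\bigl(c\{c_0,c_1\}.\,x[y_0,y_1].(\kw{Port}(y_0,c_0)\mid\kw{Port}(y_1,c_1))\bigm|\kw{Cold}(d,b)\bigr).
\end{align*}
Then $\kw{Fut}\vdash z:(L\otimes L)\parr L^\perp$. It is valid, because its only infinite branches follow $d:\C^\perp$.

\begin{theorem}\label{thm:needed}
No \textsc{Share}-free process is equivalent to $\kw{Fut}$. This remains true if threads may perform non-blocking atomic operations, such as compare-and-set, on global numeric registers.
\end{theorem}

The reason is that the future must sleep until either of two messages arrives. Internal choice cannot do this, and neither can non-blocking shared memory.

\section{Translating arbitrary agents}\label{sec:universal}

An agent is \emph{$\mathcal F$-presented} if its states are numbers and some function in $\mathcal F$ lists, given $s$ and $p$, the finitely many transitions of $s$ that are enabled at $p$. This concerns single steps only. The primitive recursive functions already present Turing machines and the usual small-step semantics of concurrent languages. If $\mathcal F$ contains all functions, there is no computability restriction.

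\begin{theorem}[Universality]\label{thm:main}
For every type $A$ and every $\mathcal F$-presented agent $\sigma$ on $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For no pure process $T\vdash y:A^\perp$ does $\sigma\|T$ deadlock.
\item $\sigma$ is safe.
\item $\sigma\approx P$ for some \Sh\ process $P\vdash x:A$.
\end{enumerate}
Conditions (i) and (ii) are equivalent for all agents, whether $\mathcal F$-presented or not.
\end{theorem}

A \emph{deadlock-free extension} assigns to each type $A$ a set of agents $\mathcal D(A)$ that contains the pure processes of that type, in such a way that no member of $\mathcal D(A)$ deadlocks with a member of $\mathcal D(A^\perp)$. Theorems~\ref{thm:safety} and~\ref{thm:main} and Lemma~\ref{lem:cut} give the following.

\begin{corollary}
\Sh\ is a deadlock-free extension. Every $\mathcal F$-presented member of any deadlock-free extension is equivalent to an \Sh\ process of the same type. Members of two different deadlock-free extensions never deadlock with each other.
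\end{corollary}

\subsection{The translation}

The process in (iii) has two parts. A \emph{driver}, which depends only on $A$, performs all communication on $x$. A sequential \emph{controller} simulates $\sigma$. The driver is a client of the controller:
\[
U_\sigma=\new{cd}\bigl(D_A(\varepsilon;x,c)\mid\kw{Ctl}(s_0,\emptyset;d)\bigr)\;\vdash\;x:A,
\]
where $s_0$ is the initial state of $\sigma$ and $\varepsilon$ is the root. There are three kinds of request.
\begin{itemize}
\item $\kw{tell}(u,i)$ reports that the input $(u,i)$ has arrived.
\item $\kw{try}(u)$ asks whether there is an output for the cell $u$. The reply may be negative.
\item $\kw{ask}(S)$ demands an output for at least one cell in the finite set $S$.
\end{itemize}
The difficulty is that the controller must answer each request before it can see another. It cannot postpone an $\kw{ask}$ until more inputs have arrived. The driver must therefore make a demand only when $\sigma$ is certain to meet it.

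\paragraph{Drivers.} For each type $B$ in the tree of $A$ we define $D_B(u;x:B,c:\C)$ by cases on $B^\circ$. The parameter $u$ is the current node.
\begin{align*}
\End:\quad& x().\,\kw{release}\ c;\nil\\
B_0\otimes B_1:\quad& c\{c_0,c_1\}.\,x[x_0,x_1].\bigl(D_{B_0}(u0;x_0,c_0)\mid D_{B_1}(u1;x_1,c_1)\bigr)\\
B_0\parr B_1:\quad& x(x_0,x_1).\,\new{c_0d_0}\bigl(D_{B_0}(u0;x_0,c_0)\mid\new{c_1d_1}(D_{B_1}(u1;x_1,c_1)\mid\kw{Join}(d_0,d_1,c))\bigr)\\
\with_iB_i:\quad& x\br i\,\bigl\{\,r\leftarrow c(\kw{tell}(u,i));\ D_{B_j}(ui;x,c)\,\bigr\}_{j\le k}\\
\oplus_iB_i:\quad& r\leftarrow c(\kw{try}(u));\ \kw{if}\ r\text{ is a move}\ \kw{then}\ \kw{Emit}(r)\ \kw{else}\ \bigl(r'\leftarrow c(\kw{ask}(\{u\}));\ \kw{Emit}(r')\bigr)
\end{align*}
Here $\kw{Emit}(r)$ takes $i$ to be the label of $r$, or $0$ if $r$ is not a legal move at $u$. It finds $j=\min(i,k)$ by conditionals, sends $i$ on $x$, and continues as $D_{B_j}(ui;x,c)$.

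\paragraph{Joins.} The process $\kw{Join}(d_0:\C^\perp,d_1:\C^\perp,c:\C)$ marks each of its two clients as \emph{open}, \emph{held} or \emph{closed}. Initially both are open. It repeats the following cycle.
\begin{enumerate}
\item If some client is open, it picks an open client $j$ and reads its next message. A release makes $j$ closed. A $\kw{tell}$ or $\kw{try}$ is forwarded on $c$, and the reply is returned to $j$. A request $\kw{ask}(S_j)$ is left unanswered, and $j$ becomes held.
\item If no client is open and some client is held, it sends $\kw{ask}(S)$ on $c$, where $S$ is the union of the sets $S_j$ of the held clients. It returns the reply to the held client whose set contains the cell of the reply, or to the first held client if there is no such client. That client becomes open.
\item If both clients are closed, it releases $c$ and stops.
\end{enumerate}
This takes one definition for each pair of marks, with the sets $S_j$ as data parameters. An open client has type $\C^\perp$, a held client has type $\oplus_{r\in\mathbb N}\C^\perp$, and a closed client has been discarded.

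\paragraph{The controller.} The process $\kw{Ctl}(s,p;d:\C^\perp)$ keeps a state $s$ of $\sigma$ and a store $p$. To \emph{simulate} a transition that is enabled at $p$, it updates $s$, and adds the move to $p$ if the transition is a write. At the start of its cycle it uses $\kw{pick}$ either to simulate some enabled transition, or to read a message on $d$. It treats messages as follows, and then starts a new cycle unless it has stopped.
\begin{itemize}
\item On $\kw{tell}(u,i)$ it adds $(u,i)$ to $p$ and acknowledges.
\item On $\kw{try}(u)$ it replies with the move of $p$ at $u$, or negatively if there is none.
\item On $\kw{ask}(S)$ it keeps simulating the first enabled transition until $p$ fills a cell of $S$ or $s$ is stuck. It replies with a move of $p$ at a cell of $S$, or negatively if there is none.
\item On a release it keeps simulating the first enabled transition until $s$ is stuck, and then stops.
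\end{itemize}
The behaviour of these processes on malformed codes is irrelevant, and we fix it arbitrarily.

The process $U_\sigma$ is well typed whether or not $\sigma$ is safe. This explains how a syntactic type system can capture an undecidable property. Safety is needed to show that $U_\sigma\approx\sigma$, and the idea is as follows. An arbiter forwards a demand as soon as one of its clients makes it. A join forwards a demand only when all its unfinished clients make one. These are exactly the conditions under which $\otimes$ and $\parr$ give the verdict $-$. So a demand that reaches the controller, and that $p$ does not already meet, certifies that $v(p)=-$. A safe agent cannot be stuck at such a store.

\subsection{Universality of the terminating fragment}

A type is \emph{closable} if each least fixed point in it has the form $\mu X.\oplus_iA_i$ with $A_0=\End$. All types built from $\End$, the multiplicatives, the additives and the four modalities $!,?,\exc,\que$ are closable. A \emph{$\mu$-cell} is a node at which a least fixed point is unfolded. In a closable type it is an output cell, such as one at which a client pool opens another session.

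An $\mathcal F$-presented agent is \emph{bounded} if it satisfies two conditions.
\begin{enumerate}
\item There is $b\in\mathcal F$ such that, from the last state $s$ of any finite execution and any store $p$ for it, the agent can take at most $b(s,p)$ steps before a further input is added to the store.
\item There is $N$ such that no view of the agent fills more than $N$ $\mu$-cells on any one path.
\end{enumerate}

\begin{theorem}\label{thm:valid}
Every bounded safe agent on a closable type is equivalent to a valid process.
\end{theorem}

The second condition is vacuous for types without least fixed points. This includes all finite types and all server types, with any nesting of $!$ and $\exc$. In particular, the theorem places no bound on the number of clients that a server handles, or on how their sessions are interleaved.

\section{Related work}\label{sec:related}

\paragraph{Clients, servers and sharing.}
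Kokke, Morris and Wadler \cite{KMW20} type races among a fixed number of independent clients. The coexponentials of Qian, Kavvos and Birkedal \cite{QKB21} remove the bound, and Padovani \cite{Pad22} proves fair termination for a variant with infinitary derivations. Rocha and Caires \cite{RC21} share cells between otherwise independent processes by a form of cocontraction. \textsc{Share} is a contraction, so its two clients belong to the same process and may communicate. The arbiter that implements it is familiar from monitors and actors. Our contribution is the theorem that this one typed use of it is universal.

\paragraph{Other expressiveness results.}
Manifest sharing \cite{BP17} can encode the untyped asynchronous $\pi$-calculus \cite{BPT18}, but it admits deadlock. Deadlock freedom for sharing and for cyclic networks has been obtained through orders and priorities \cite{BTP19,JB23,DG18}. Acclavio, Manara and Montesi \cite{AMM25} characterize deadlock freedom for recursion-free, race-free processes by reading a whole process as a formula. We keep the ordinary formulas of linear logic as interfaces, and characterize the open components that are safe at each of them.

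\paragraph{Game semantics.}
Safety is a winning condition in the tradition of Blass \cite{Bla92}. Asynchronous versions appear in Japaridze's static games \cite{Jap03}, in Melli\`es's games with payoff \cite{Mel05}, and in concurrent games \cite{CGW12,CP21}. Lemma~\ref{lem:cut} is our form of the standard fact that winning strategies compose, and we claim no novelty for it.

The closest completeness theorem is that of Churchill, Laird and McCusker \cite{CLM13}. Their logic \textsf{WS1} uses additional, non-commutative connectives to define all bounded history-sensitive winning strategies, and its infinitary proofs represent infinite strategies. Those strategies are deterministic, and their plays alternate between the two players. Our agents are nondeterministic and asynchronous, and we add no connectives. Castellan and Yoshida \cite{CY19} obtain definability for concurrent strategies in a session calculus whose types do not exclude deadlock.

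The idea of routing all behaviour through one stateful component comes from the factorization theorem of Abramsky and McCusker \cite{AM97}, and from Herlihy's universal construction \cite{Her91}. The additional problem here is that the routing must itself be typable in a deadlock-free system. The interplay of arbiters and joins solves this problem.

\paragraph{Circular proofs.}
The validity criterion is due to Baelde, Doumane and Saurin \cite{BDS16}. Our termination proof follows the usual method for circular proofs, which extracts an invalid branch from a counterexample. We adapt it to asynchronous executions and unfair arbiters.

\section{Conclusions and Further Work}\label{sec:conclusion}

For asynchronous sessions, the behaviours compatible with linear logic form a single deadlock-free class, and one contraction rule defines all its computable members. We end with the limits of this result.

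\paragraph{Termination.}
Theorem~\ref{thm:main} uses unrestricted recursion, although the translation preserves and reflects divergence. Theorem~\ref{thm:valid} gives valid proofs under a boundedness assumption. When $\mathcal F$ is the class of primitive recursive functions, some such assumption is unavoidable, because one can diagonalize against the valid processes. We do not have an exact description of the agents defined by valid proofs at arbitrary types.

\paragraph{Types and syntax.}
We have not treated propositional atoms, polymorphism or empty choices. Our theorems concern execution, and we do not claim cut-free normal forms for open proofs that use \textsc{Share}.

\paragraph{Fairness and distribution.}
Our equivalence considers all schedulers, and the translation gives each agent a central controller. It would be interesting to know which rules are needed to preserve fair runs, or a given distribution of an agent over several locations.

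\appendix

\section{\Sh: Metatheoretic Proofs}

\subsection{Safety}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\sigma$ be safe on $\Gamma,x:A$ and $\tau$ safe on $\Delta,y:A^\perp$. Suppose that their cut reaches a non-final state that is stuck at a store $(p_\Gamma,p_\Delta)$. Let $q$ be the set of moves written on $A$. Each cell has only one writer, and each move is reached by its writer's view, so $q$ is a position. Thus $(p_\Gamma,q)$ and $(p_\Delta,q)$ are stores for the executions of $\sigma$ and $\tau$, and both agents are stuck at them. Each agent is either final with a complete store, or has verdict $+$.

Compute $v(q)$ on the side $A$. If $v(q)=-$, then $\sigma$ is not final, so $v(p_\Gamma)=+$. If $v(q)=+$, then symmetrically $v(p_\Delta)=+$. If $v(q)=0$, then whichever agent is not final has verdict $+$ on its own environment. In all cases $v(p_\Gamma,p_\Delta)=+$.

If $\Gamma$ and $\Delta$ are empty, this verdict is impossible, so there is no deadlock.
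\end{proof}

This argument uses the safety condition only for the two component executions at hand. We use it in that form below.

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
First, an arbiter is a safe agent on $w:\C^\perp\otimes\C^\perp,\ x:\C$. It has two kinds of non-final stuck state. If it waits for a reply, then $x$ has verdict $+$. If it waits for a client, then at least one client remains, each remaining client has verdict $+$, and each dropped client has verdict $0$. Then $w$ has verdict $+$.

We now prove the safety condition for all processes at once, by induction on the length of the execution. If the execution is empty and the process is stuck, then it begins with a read from an empty input cell at a root. That root has verdict $+$. Otherwise we consider the first step. The rest of the execution splits into shorter executions of the children.
\begin{itemize}
\item \textsc{Mix0}. The state is final.
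\item \textsc{End}, $\parr$, $\oplus$, $\with$, \textsc{If}, \textsc{Call}, \textsc{Pick}. There is one child, and its store has the same verdict as the given store. The induction hypothesis applies.
\item \textsc{Mix}. Both children are stuck, and one is not final. Its verdict is $+$, and hence so is the whole verdict.
\item $\otimes$. Let the children have environments $\Gamma,y:A$ and $\Delta,z:B$. If a root of $\Gamma$ or $\Delta$ has verdict $+$, we are done. Otherwise each of $y$ and $z$ has verdict $0$ if its child is final, and $+$ if it is not. Some child is not final, so the tensor has verdict $+$.
\item \textsc{Cut}. Apply the proof of Lemma~\ref{lem:cut} to the executions of the two children.
\item \textsc{Share}. Apply the same proof to the continuation and the arbiter, cut along $\C\parr\C$.\qedhere
\end{itemize}
\end{proof}

\subsection{Termination}

\begin{proof}[Proof of Theorem~\ref{thm:termination}]
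Suppose that a valid process $P\vdash\cdot$ has an infinite execution $R$. We construct an infinite branch of its derivation in which no trace describes a $\nu$-path. The \emph{family} of a thread consists of the thread and all its descendants.

\emph{Step 1: making the execution fair.} Suppose that the family of an arbiter takes infinitely many steps in $R$, but from some point on holds a client that it never reads. At that point we transfer this client to a new \emph{dummy} thread, which answers every request with $0$ until it is released. The arbiter can still perform its steps in $R$, since they concern its other client.

Next we add steps. After each step of $R$, we let every existing thread that takes no step in $R$ take one step, if it can. This includes dummies and threads created by added steps. In added steps, an arbiter alternates between its clients whenever both have a message available. Cells have unique owners and stores only grow, so all steps of $R$ remain enabled. The resulting infinite execution has two properties.
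\begin{enumerate}[label=(F\arabic*)]
\item A thread that never steps is waiting to read, and the cells it waits for stay empty for ever.
\item If the family of an arbiter takes infinitely many steps, then every request of its original clients is answered.
\end{enumerate}

\emph{Step 2: a game on each tree.} On each allocated tree, consider the position consisting of all moves ever written. Call a reached node \emph{unfinished} if the reached subtree below it is infinite or contains an empty cell. An unfinished node is an empty cell or has an unfinished child, and its ancestors are unfinished.

If the root is unfinished, the two sides of the tree play a game by moving a token down from the root. At a multiplicative node, the side that sees $\otimes$ chooses an unfinished child. At a filled cell, the token follows the label. A play that ends at an empty cell is won by the side for which the cell is an output. An infinite play is won by the side for which it is a $\mu$-path.

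Games of perfect information on countable trees with Borel winning conditions are determined \cite{Mar75}. Here the winner of an infinite play depends only on which of finitely many formulas are unfolded infinitely often, so the condition is Borel. Call the winning side the \emph{culprit} of the tree, and fix a winning strategy for it.

\emph{Step 3: a chain of guilty threads.} Call a thread \emph{active} if its family takes infinitely many steps or contains a thread that never steps. By ownership, a thread that holds an unfinished node is active. Call a thread \emph{guilty} if it satisfies three conditions.
\begin{itemize}
\item It is neither an arbiter nor a dummy.
\item It is active.
\item For every unfinished node that it holds, it is on the culprit's side, and the path from the root to that node follows the culprit's strategy.
\end{itemize}
The initial thread is guilty, since it holds no nodes.

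Every guilty thread takes a step. Otherwise, by (F1), it holds an input cell that stays empty. The path to that cell is then a play that follows the culprit's strategy and is lost by the culprit, which is impossible.

We claim that every guilty thread has a guilty child. It is not $\nil$, because it is active. The other cases are as follows.
\begin{itemize}
\item If there is one child, then it is active. Each node it holds was held by its parent, or is the selected child of a cell, or is a child of a $\parr$-node. At a $\parr$-node the choice belongs to the other side. So the child is guilty.
\item For \textsc{Mix}, take an active child.
\item For $\otimes$, if the principal node is unfinished, take the child that holds the node chosen by the strategy. Otherwise take an active child.
\item For \textsc{Cut}, if the new root is unfinished, take the child on the culprit's side. Otherwise take an active child.
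\item For \textsc{Share}, let the thread be $x\{y,z\}.Q$. Every request that the arbiter writes upstream is answered. Otherwise $x$ would be unfinished, and the only play through $x$ would end at an empty input cell, contradicting guilt.

It follows from (F1) and (F2) that every request on $y$ and $z$ is answered. So every play in the new tree either ends at an output cell of $Q$'s side, or is a $\mu$-path for that side. If the new root is unfinished, $Q$'s side is therefore the culprit. The first choice in this tree belongs to the other side, so the paths to $y$ and $z$ follow the strategy whenever these nodes are unfinished.

Finally, $Q$ is active. Otherwise its family releases both channels after finitely many requests. By (F1) the arbiter then stops, and $x\{y,z\}.Q$ is not active. Hence $Q$ is guilty.
\end{itemize}

\emph{Step 4: the contradiction.} We obtain an infinite chain of guilty threads, each a child of the previous one. It follows an infinite branch of the unfolded derivation. Consider a trace on this branch that is principal infinitely often. The nodes held along the trace lie on an infinite reached path, so they are all unfinished. By guilt, this path follows the culprit's strategy, and the trace is on the culprit's side. Hence the trace describes a $\mu$-path. This contradicts validity.

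For the second claim, apply the first to the valid process $\new{xy}(P\mid Q)$, and use Theorem~\ref{thm:safety} and Lemma~\ref{lem:cut} to exclude deadlock.
\end{proof}

\section{The Future Requires Sharing}

\begin{proof}[Proof of Theorem~\ref{thm:needed}]
Let $\tau$ be the default process of the dual type. After some silent steps it consists of three independent threads. Two of them send a demand and read the answer. The third reads the demand to the back end and replies. The runs of $\kw{Fut}\|\tau$ have three properties.
\begin{enumerate}[label=(\alph*)]
\item They are finite.
\item The back end is not asked before $\tau$ has written a demand.
\item No port is answered before the back end has replied.
\end{enumerate}
Suppose that $P\approx\kw{Fut}$. Then the runs of $P\|\tau$ have the same properties. For (b) and (c), note that $\tau$ could immediately read an offending message, which would produce a different observation.

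Now suppose that $P$ is \textsc{Share}-free. Run it without inputs until it is stuck, which happens by (a). Each of its threads then waits for exactly one empty cell. By (b), the cell for the demand to the back end is empty. Let $t_0$ be the thread that holds it or an ancestor of it. If $t_n$ waits for an internal cell, let $t_{n+1}$ be the thread that holds this cell or an ancestor of it on the writing side. There are finitely many threads, so the sequence either enters a cycle or ends at a thread that waits for the demand on one port. In either case there is a port $j$ whose demand no $t_n$ waits for.

Let $\tau$ write the demand on port $j$ only, and run $P$ until it is stuck again. No $t_n$ takes a step: the first to do so would need its cell to be filled, and this can only be done by the family of $t_{n+1}$ or by a demand on the other port. So $P$ is not final, and the back end has not been asked. By (c), port $j$ has not been answered. Both $L\otimes L$ and $L^\perp$ therefore have verdict $-$, which contradicts Theorem~\ref{thm:safety}.

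A non-blocking operation on a register is a silent step that is always enabled and passes some number to a single child. In the proof of Theorem~\ref{thm:safety} we may treat it like \textsc{Pick}, allowing it to return any number. It does not affect ownership, so the argument above still applies.
\end{proof}

\section{Proof of Universality}

In Theorem~\ref{thm:main}, (iii) implies (i) by Theorem~\ref{thm:safety} and Lemma~\ref{lem:cut}, because pure processes are safe and observations include deadlock. We prove the other two implications.

\subsection{Pure tests detect unsafe agents}

We prove that (i) implies (ii), for an arbitrary agent $\sigma$. Suppose that an execution $\pi$ of $\sigma$ ends in a non-final state that is stuck at a store $p$ with $v(p)\ne+$. In this subsection we take all types and verdicts on the side $A^\perp$. The root then has verdict $0$ or $+$. Write $B_u$ for the type of a node $u$.

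We construct a pure test that plays its moves in $p$ as early as possible and plays nothing else. It withholds each further output by waiting on a \emph{gate}, a channel of type $\with\{\End\}$ on which nothing will be written.

First we define, for each node $u$ reached by $p$, a process $F_u\vdash x:B_u,\Theta_u$. The environment $\Theta_u$ contains one gate for each reached empty output cell at or below $u$.
\begin{itemize}
\item At $\End$, take $x().\nil$.
\item At $\otimes$, take $x[y,z].(F_{u0}\mid F_{u1})$. At $\parr$, take $x(y,z).(F_{u0}\mid F_{u1})$.
\item At an output cell filled with $i$, send $i$ and continue as $F_{ui}$.
\item At an input cell filled with $i$, read the cell. Use $F_{ui}$ in the branch for $i$, and default processes in the other branches.
\item At an empty input cell, read the cell and use default processes in all branches.
\item At an empty output cell, read its gate and continue with a default process.
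\end{itemize}
If $v_p(u)=0$, then $\Theta_u$ is empty.

Next, for each reached node $u$ with $v_p(u)=+$ and each environment $\Delta$, we define $E_u(\Delta)\vdash x:B_u,\Delta$. It carries $\Delta$, unused, to a thread that waits at an empty input cell.
\begin{itemize}
\item At an empty input cell, read the cell. In every branch use the default process for the continuation of $x$ and for $\Delta$.
\item At a cell filled with $i$, proceed as in $F_u$, with $E_{ui}(\Delta)$ in place of $F_{ui}$.
\item At $\otimes$, one child has verdict $+$, and we use $E(\Delta)$ there. The other child has verdict $+$ or $0$, and we use $E(\cdot)$ or $F$ respectively.
\item At $\parr$, some child has verdict $+$, say $u0$. Let $G$ be the $\parr$ of the types in $\Theta_{u1}$, or $\End$ if there are none. Applying the rules for $\parr$ or $\End$ to $F_{u1}$ gives $F'\vdash z:B_{u1},g:G$. Take
\[
x(y,z).\,\new{gh}\bigl(F'\mid E_{u0}(\Delta,h:G^\perp)\bigr).
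\]
\end{itemize}
Let $T$ be $F_\varepsilon$ if the root has verdict $0$, and $E_\varepsilon(\cdot)$ otherwise. This is a pure process of type $A^\perp$.

Suppose that $T$ receives only moves of $p$. The writing side of each gate is only ever passed towards a read of a cell that is empty in $p$. So no gate is written, and no default process is started. Consequently $T$ takes finitely many steps and writes only moves of $p$. Moreover, before writing such a move it waits only for cells on the path to that move. So if $T$ is stuck at a store $q\subseteq p$, it has written each of its moves in $p$ whose cell is reached by $q$.

Now let $\sigma$ follow $\pi$, and run $T$ until it is stuck before each step of $\pi$ and after the last one. Every read in $\pi$ is a move of $p$ at a cell reached by the current store, so it is enabled. At the end, the store $q\subseteq p$ contains all the moves of $p$ that belong to $\sigma$. It also contains every move of $p$ that belongs to $T$ and whose cell it reaches. By induction on the depth of cells, $q=p$. Both agents are then stuck and $\sigma$ is not final, so $\sigma\|T$ deadlocks.\qed

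\subsection{The translation is correct}

We prove that (ii) implies (iii). Let $\sigma$ be safe and $\mathcal F$-presented, and let $\tau$ be safe on $A^\perp$. The \emph{projection} of a run of $U_\sigma\|\tau$ is the sequence of the steps of $\tau$ and the simulated steps of $\sigma$, in the order in which they occur. By the \emph{channel of $u$} we mean the session of type $\C$ given to the driver for the node $u$. When a driver passes a cell, the driver for the child continues the same session.

\begin{lemma}\label{lem:invariant}
After any finite run of $U_\sigma\|\tau$, let $(s,p)$ be the latest parameters of the controller. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item The projection is a run of $\sigma\|\tau$. In it, $\sigma$ is in state $s$, and $p$ is a store for the execution of $\sigma$. Every move of $p$ has been written in the projection.
\item Every move written by a driver on the tree of $A$ belongs to $p$, and $p$ reaches every node whose driver has been started.
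\item If the channel of $u$ has been released, then $v_p(u)=0$.
\item If there is an unanswered request $\kw{ask}(S)$ on the channel of $u$, and $p$ fills no cell of $S$, then $v_p(u)=-$.
\item Every reply to $\kw{try}(u)$ has been negative or the move of $p$ at $u$. Every reply to $\kw{ask}(S)$ has been a move of $p$ at a cell of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the run. The claims hold initially. Assume that they hold before the last step.

For (e), consider first a reply by the controller. The only way to violate (e) is to answer $\kw{ask}(S)$ when $s$ is stuck at $p$ and $p$ fills no cell of $S$. By (d) at the root, we would then have $v(p)=-$. But by (a) and the safety of $\sigma$, we have $v(p)=0$ if $s$ is final and $v(p)=+$ otherwise. So this does not happen. Arbiters and joins return each reply to the client whose request they forwarded. When a join asks for a union, the reply lies in one of the sets $S_j$, and it goes to that client. Thus (e) holds on all channels.

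By (e), drivers write only moves of $p$. A driver passes an input cell only after its $\kw{tell}$ has been acknowledged, and hence recorded in $p$. This gives (b).

For (a), a move read by $\tau$ was written by a driver. It is therefore an output move of $p$, which $\sigma$ has already written in the projection. A move read by $\sigma$ is an input move of $p$. It was reported by a driver, so $\tau$ has already written it. Each input cell is reported at most once, and by (b) it is then reached by $p$. So $p$ remains a store for the execution of $\sigma$.

We prove (c) and (d) by induction from the leaves of the finite tree of started drivers.
\begin{itemize}
\item At $\End$ the verdict is $0$, and no request is made.
\item Suppose that $u$ is a cell and the driver for a child $ui$ has been started. It continues the same session, and $v_p(u)=v_p(ui)$ by (b). The claims follow from those for $ui$.
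\item At any other cell the channel has not been released. The only possible unanswered $\kw{ask}$ is $\kw{ask}(\{u\})$, made at an output cell. If $p$ leaves that cell empty, its verdict is $-$.
\item At $\otimes$, the arbiter releases its upstream channel only after both clients have released theirs, which gives (c). An unanswered $\kw{ask}(S)$ is a copy of an unanswered $\kw{ask}(S)$ of one child. Under the hypothesis of (d) that child has verdict $-$, and hence so does $u$.
\item At $\parr$, (c) holds for the same reason. If the join has an unanswered $\kw{ask}(S)$, then each client is closed or is held with a set $S_j\subseteq S$, and at least one is held. Under the hypothesis of (d), the children have verdicts $0$ or $-$, and at least one has $-$. Hence $v_p(u)=-$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:sound}
Every observation of $U_\sigma\|\tau$ is an observation of $\sigma\|\tau$.
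\end{lemma}

\begin{proof}
Take a maximal run of $U_\sigma\|\tau$. By Lemma~\ref{lem:invariant}(a), its projection is a run of $\sigma\|\tau$ with the same execution of $\tau$. We show that the projection is maximal and has the same outcome.

Suppose that the run is finite. It is successful, by Theorem~\ref{thm:safety} and Lemma~\ref{lem:cut}. So $\tau$ is final, the channel of the root has been released, and the controller has stopped with $s$ stuck at $p$. By Lemma~\ref{lem:invariant}(c), $v(p)=0$. Since $\sigma$ is safe, $s$ is final. The projection is therefore successful.

It remains to show that an infinite run has an infinite projection. Suppose that the projection is finite. By Lemma~\ref{lem:invariant}(a,b), only finitely many drivers are started. Each takes finitely many steps of its own and makes at most two requests. An arbiter or a join takes boundedly many steps for each message it receives from a client, apart from boundedly many initial steps. It also sends no more requests than it receives. By induction from the leaves, all arbiters and joins take finitely many steps. The controller thus receives finitely many messages and simulates finitely many transitions, and it takes boundedly many steps between such events. So the run is finite.
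\end{proof}

\begin{lemma}\label{lem:complete}
Every observation of $\sigma\|\tau$ is an observation of $U_\sigma\|\tau$.
\end{lemma}

\begin{proof}
Say that $U_\sigma$ is \emph{at rest} at $(s,q)$ if the following hold.
\begin{itemize}
\item The moves written on $A$ are those of $q$, and the controller is at the start of its cycle with parameters $(s,q)$.
\item A driver has been started for each node reached by $q$. The drivers at the leaves have not yet read or written anything.
\item Every arbiter and join is at the start of its cycle, with two clients and no unanswered request.
\end{itemize}
By silent steps, $U_\sigma$ comes to rest at $(s_0,\emptyset)$. From rest, any one leaf driver that issues a $\kw{tell}$ or $\kw{try}$ can have it answered. For this, each join above it picks the appropriate client, each arbiter reads that client, and the controller chooses to read a message. Once the reply has returned, all of these are again at the start of their cycles.

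We copy a given maximal run of $\sigma\|\tau$ step by step. We keep $U_\sigma$ at rest at the current state of $\sigma$ and the current store.
\begin{itemize}
\item A step of $\tau$ is copied. If it writes $(u,i)$, the driver at $u$ then reads this move and reports it by $\kw{tell}(u,i)$.
\item A step of $\sigma$ is simulated by the controller. If it writes $(u,i)$, the driver at $u$ then issues $\kw{try}(u)$, receives this move, and writes it.
\end{itemize}
After either kind of write, finitely many silent steps start the drivers for the newly reached nodes, and $U_\sigma$ is at rest again.

If the given run is infinite, so is the new run. If it is finite, it is successful by Lemma~\ref{lem:cut}. The store is then complete, so every leaf is an $\End$ node. The leaf drivers release their channels, and the arbiters and joins stop from the leaves upwards. The controller receives a release, finds that its state is stuck, and stops. The new run is thus successful. In both cases the execution of $\tau$ is unchanged.
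\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} give $U_\sigma\approx\sigma$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Valid translations}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Let $b$ and $N$ be the bounds for $\sigma$. We make two changes to $U_\sigma$.

First we remove the internal loops of the controller. The list of pairs $(s',p')$ that can be obtained from $(s,p)$ by at most $b(s,p)$ simulated transitions is computed by a function in $\mathcal F$, using primitive recursion. At the start of its cycle, the new controller picks a pair from this list and then reads a message. The loops for $\kw{ask}$ and for release take at most $b(s,p)$ iterations, so each can be replaced by a function in $\mathcal F$. In the projection, we expand each of these batches into the transitions that it represents.

Second, we index the driver definitions by $n\le N$, starting from $N$. After writing at a $\mu$-cell, a driver with index $n>0$ continues with index $n-1$. A driver with index $0$ instead releases its channel and continues as a default process. At all other nodes the index is passed on unchanged.

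The fallback at index $0$ is never executed. Up to its first use, Lemma~\ref{lem:invariant} holds as before. The drivers would by then have written at $N+1$ $\mu$-cells on one path. These moves would be outputs in $p$, and so would belong to a view of $\sigma$, contrary to the choice of $N$. Hence the proofs of Lemmas~\ref{lem:invariant} and~\ref{lem:sound} apply to the modified process.

In the proof of Lemma~\ref{lem:complete}, the controller now performs the steps of $\sigma$ in one batch just before it reads its next message. This is possible because no input is added to its store between two messages, so the batch has at most $b(s,p)$ steps. If an infinite run of $\sigma\|\tau$ contains only finitely many writes, then $\sigma$ takes only finitely many steps, by the same bound. So $\tau$ takes infinitely many steps, and the new run is still infinite. Thus the modified process is equivalent to $\sigma$.

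Finally we check validity. An infinite branch of the unfolded derivation eventually stays in one of three places.
\begin{itemize}
\item It stays in the controller or in one join. Every cycle there acts on one of at most two sessions of type $\C^\perp$, whose traces are never interrupted. One of these traces is principal infinitely often, and every infinite path of $\C^\perp$ is a $\nu$-path.
\item It stays among the drivers. The trace of the channel $x$ then describes an infinite path of $A$ with at most $N$ $\mu$-cells, which is a $\nu$-path.
\item It stays in a default process. This process sends $0$ at every $\mu$-cell, which leads to $\End$ because $A$ is closable. So from that point the trace of $x$ meets no $\mu$-cell, and it describes a $\nu$-path.\qedhere
\end{itemize}
\end{proof}

\end{document}
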